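# Recovering the root and the dimension of a random nearest neighbour tree from its shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** Independent uniform points arrive one at a time in the $d$-dimensional torus, and each is joined to its nearest predecessor. We observe only the resulting unlabelled tree, with no positions or edge lengths. We prove that its $\exp(C\sqrt{\log(1/\varepsilon)})$ most central vertices contain the first point with probability at least $1-\varepsilon$. The constant $C$ is absolute: the bound holds for every number of points, in every dimension, and on every compact homogeneous space without distance ties. No dimension-free bound can be better, apart from the value of $C$. This answers a question of Lichev and Mitsche and solves the graph root finding problem of Brandenberger, Marcussen, Mossel and Sudan. We also prove that the unlabelled tree determines $d$ with probability tending to one, for every $d$.

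## 1. Introduction

Call $(S,\rho,\mu)$ *homogeneous* if $(S,\rho)$ is a compact metric space whose isometries act transitively, and $\mu$ is an isometry-invariant Borel probability measure giving mass zero to every sphere $\{y:\rho(x,y)=r\}$, $r\ge0$. The main example is the flat torus $\mathbb T^d=\mathbb R^d/\mathbb Z^d$.

Let $X_1,\dots,X_n$ be independent with law $\mu$. For $v\ge2$, let the *parent* $p(v)$ be the index $u<v$ minimising $\rho(X_u,X_v)$. The edges $\{v,p(v)\}$ form the *nearest neighbour tree* $T_n$, with root $1$. The observer sees its *shape*: the abstract tree, with the vertices renamed uniformly at random.

Lichev and Mitsche [8] asked two inference questions. Is there a set of $K(\varepsilon)$ vertices, with $K$ independent of $n$, that can be found from the tree and contains the root with probability $1-\varepsilon$? Can the dimension be determined from the shape?

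### Previous results

In the *uniform attachment tree*, the parents are independent and uniform. Bubeck, Devroye and Lugosi [5] showed that its root can be found, and that $K\ge\exp(c\sqrt{\log(1/\varepsilon)})$ is necessary. Addario-Berry, Fontaine, Khanfir, Langevin and Têtu [1] proved the matching upper bound. These upper bounds rest on Pólya urn descriptions of subtree sizes, which are not available in the geometric model.

Brandenberger, Marcussen, Mossel and Sudan [4] distinguished three root finding problems on $\mathbb T^d$ and obtained the following sizes, where $L=\log(1/\varepsilon)$.

| Observation | Size of the confidence set in [4] |
|---|---|
| shape and positions, $d=1$ | $\Theta(L/\log L)$ |
| shape and positions, $d\ge2$ | at most $\exp(L/\log L+d\log L)$ |
| shape and edge lengths | at most $2^d/\varepsilon$ |
| shape only ("graph root finding") | no upper bound |

To my knowledge, no bound independent of $n$ was known for the last problem in any dimension. The limiting regions occupied by subtrees were studied by Aldous [2] and by Basdevant, Blanc, Curien and Singh [3].

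For the dimension, Casse [7] found an integral formula for the limiting mean number of siblings, together with its asymptotics as $d\to\infty$. As noted in [8], this settles the problem for sufficiently large $d$. Monotonicity of this statistic in $d$ remains a conjecture.

### New results

For a vertex $v$ of a tree, root the tree at $v$ and let $\varphi(v)$ be the product of the sizes of the subtrees of all $u\ne v$. The vertices with smallest $\varphi$ are those of highest *rumour centrality*, in the sense of Shah and Zaman [9]. The function $\varphi$ depends only on the shape.

**Theorem 1.** There is an absolute constant $C$ such that, for every homogeneous space, every $n$ and every $\varepsilon\in(0,1/2]$,
$$\mathbb P\Big(\#\{v:\varphi(v)\le\varphi(1)\}>\exp\big(C\sqrt{\log(1/\varepsilon)}\big)\Big)\le\varepsilon .$$

So the $\exp(C\sqrt{\log(1/\varepsilon)})$ vertices with smallest $\varphi$ form a confidence set, and computing it requires no knowledge of the space. For $d\ge2$ and small $\varepsilon$, it is smaller than the bound of [4] for an observer who also knows all positions.

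**Theorem 2.** There is an absolute constant $C$ with the following property. For all $n>K\ge2$ and all $d\ge d_0(n)$, every rule that selects $K$ vertices from the shape of $T_n$ on $\mathbb T^d$ misses the root with probability at least $\exp(-C\log^2K)$.

Thus Theorem 1 is optimal among dimension-free bounds. Theorem 2 is the bound of [5], transferred by letting $d\to\infty$. The same limit shows that Theorem 1 contains the uniform attachment theorem of [1].

**Theorem 3.** There is a function $\hat d$ of the shape such that, for every $d\ge1$, the tree on $\mathbb T^d$ satisfies $\mathbb P(\hat d(T_n)=d)\to1$ as $n\to\infty$.

We do not prove that Theorem 1 is optimal in each fixed dimension. The estimator in Theorem 3 uses very rare subtrees and is not practical, and it does not settle the monotonicity conjecture.

### Method

As in [1,5], we show that the root is not too peripheral and then count its competitors. The new ingredients are dimension-free estimates that replace the urns. We bound subtree sizes from above by exploring ancestral lines one at a time (Section 3), and from below by decoupling different time scales (Section 4). Competitors are counted in Section 5, and Section 6 proves Theorems 1 and 2. Section 7 proves Theorem 3 by constructing a subtree whose frequency reveals how many disjoint paths can leave a small ball.

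## 2. Preliminaries

In Sections 2–6, $c$ and $C$ denote positive absolute constants that may change from line to line. Write $[t]=\{1,\dots,t\}$.

Let $w(x,y)=\mu\{z:\rho(x,z)\le\rho(x,y)\}$. By homogeneity, $w$ is a continuous nondecreasing function of $\rho$. Hence $w$ is symmetric, $w(x,X_1)$ is uniform on $[0,1]$, and almost surely $w$ and $\rho$ define the same tree. The ball $B(x,a)=\{y:w(x,y)\le a\}$ has measure $\min(a,1)$. Put $\ell_u=w(X_u,X_{p(u)})$, so that
$$\mathbb P(\ell_u>a)\le e^{-a(u-1)}.\tag{1}$$

For $t\le n$, the *$t$-line* of $z$ is the sequence $z,p(z),p(p(z)),\dots$, stopped at its first element in $[t]$. For $i\le t$, let
$$W_i(t)=\tfrac1n\,\#\{z\in[n]:\text{the $t$-line of $z$ ends at }i\}.$$
Then $W_i(t)\ge1/n$, and $W_i(t)$ is nonincreasing in $t$. The subtree of $v$ has size $nM_v$, where $M_v=W_v(v)$. The fraction of vertices whose $t$-line contains $i$ is $W_i(i\vee t)$.

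We use two symmetries.

**(H)** If $f(X_1,\dots,X_n)$ is invariant under applying one isometry to all the points, then its conditional law given $X_i=x$ does not depend on $x$. It therefore equals the unconditional law.

**(E)** Permuting $X_1,\dots,X_t$ permutes $W_1(t),\dots,W_t(t)$ in the same way. In particular, $\mathbb EW_i(t)=1/t$.

A single ancestral line has the same law as in uniform attachment, as observed in [2,8]. For $v_0>\dots>v_k$,
$$\mathbb P\big(p(v_j)=v_{j+1}\text{ for all }j<k\big)=\prod_{j<k}\frac1{v_j-1}.\tag{2}$$
Indeed, the conditions with $j<k-1$ are invariant under permuting the points with labels below $v_{k-1}$, so given them $p(v_{k-1})$ is uniform. It follows that the events "$i$ is an ancestor of $z$", for $i<z$, are independent with probabilities $1/i$. Summing (2) over paths also gives
$$\mathbb P(T_s\text{ has height at least }h)\le(1+\log s)^h/h!.\tag{3}$$

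The next lemma is a version, for several lines, of Aldous's excluded area description [2].

**Lemma 4.** Reveal the $t$-lines of some vertices chosen independently of the points. Let $U$ be the union of these lines, and reveal $X_u$ for $u\in U$. Call this information $\mathcal H$, and put
$$R_i=\bigcup_{u\in U,\ u>i\vee t}B(X_u,\ell_u).$$
Given $\mathcal H$, the points $X_i$, $i\notin U$, are independent, with laws $\mu(\,\cdot\mid S\setminus R_i)$.

*Proof.* Up to null sets, the event that the lines are prescribed sequences consists of a condition on $(X_u)_{u\in U}$ and the separate conditions $X_i\notin R_i$, $i\notin U$. ∎

For a single line $\Gamma$, we write $R_i(\Gamma)$ for this region.

A superscript $A\subseteq[n]$ means that the points with labels in $A$ have been resampled independently. We write $f^r$ for $f^{\{r\}}$.

**Lemma 5.** For every $t\le n$ and $A\subseteq[n]$,
$$\sum_{i\le t}|W_i(t)-W_i^A(t)|\le2\sum_{r\in A}\big(W_r(r\vee t)+W^A_r(r\vee t)\big).$$

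*Proof.* If $u$, $p(u)$ and $p^A(u)$ all lie outside $A$, then $p(u)=p^A(u)$, since both are the nearest predecessor outside $A$. So if the $t$-line of $z$ avoids $A$ in both configurations, it is unchanged. Every other $z$ contributes at most $2/n$ to the left side. ∎

Finally, for a bounded function $f$ of the points we use
$$\mathbb E\big(f-\mathbb E[f\mid X_i,\ i\notin A]\big)^2\le\tfrac12\sum_{r\in A}\mathbb E(f-f^r)^2,\tag{4}$$
$$\|f-\mathbb Ef\|_q\le q\Big(\sum_r\|f-f^r\|_q^2\Big)^{1/2}\qquad(q\ge2).\tag{5}$$
The first is the Efron–Stein inequality, applied conditionally. The second follows from Burkholder's square function inequality, with constant $q-1$ [6], and Minkowski's inequality. Here we use that the $r$th Doob martingale increment of $f$ has $L^q$ norm at most $\|f-f^r\|_q$.

## 3. Upper bounds on subtree sizes

**Proposition 6.** For all $t\le n$ and all integers $q\ge2$,
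$$\mathbb EW_1(t)^2\le\frac{10}{t^2},\qquad \|W_1(t)\|_q\le\frac{Cq^2\log(2t)}{t}.$$

*Proof.* **One line.** Let $\Gamma$ be the $t$-line of a uniform vertex $z$. Fix $i$ and let $m=i\vee t$. By (E), $\mathbb P(i\in\Gamma)=1/m$.

If $z\le m$, then $R_i(\Gamma)$ is empty. Otherwise, insert $k$ new independent points at the start of the sequence. None of them lies in $R_i(\Gamma)$ exactly when the line of $z$, stopped on reaching the first $m+k$ points, ends at one of the $m$ original points. By exchangeability,
$$\mathbb E\big[(1-\mu(R_i(\Gamma)))^k\mid z\big]=\frac m{m+k}\qquad(k\ge1).$$
These moments identify the conditional law of $\mu(R_i(\Gamma))$ as Beta$(1,m)$. Hence
$$\mathbb E\,\mu(R_i(\Gamma))^k\le k!/m^k.\tag{6}$$
By transitivity, $\mathbb P(x\in R_i(\Gamma))$ does not depend on $x$. It therefore equals $\mathbb E\mu(R_i(\Gamma))\le1/m$.

Define
$$\Lambda(\Gamma)=\sum_{i=1}^n\frac{2\cdot\mathbf 1_{\{i\in\Gamma\}}+3\mu(R_i(\Gamma))}{i\vee t}.$$
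We claim that
$$\mathbb E\Lambda(\Gamma)\le10/t,\qquad\mathbb P(t\Lambda(\Gamma)>\lambda)\le Ce^{-c\lambda}.\tag{7}$$
The first bound follows from $\sum_i(i\vee t)^{-2}\le2/t$. For the second, (6) shows that $t\sum_i\mu(R_i(\Gamma))/(i\vee t)$ has $L^k$ norm at most $2k$ for every $k$, so it has an exponential tail. Also, given $z$,
$$t\sum_{i\in\Gamma}\frac1{i\vee t}\le2+\sum_{t<i<z}\frac ti\,\xi_i,$$
where the $\xi_i$ are independent Bernoulli$(1/i)$ variables. The exponential of the last sum has mean at most $\exp(\sum_{i>t}2t/i^2)\le e^2$. This proves (7).

**Adding a line.** Let $\Gamma_1,\Gamma_2,\dots$ be the $t$-lines of independent uniform vertices $z_1,z_2,\dots$. Apply Lemma 4 to the first $j$ lines. We claim that
$$\mathbb P(\Gamma_{j+1}\cap U\neq\emptyset\mid\mathcal H)\le\sum_{i=1}^n\frac{2\cdot\mathbf 1_{\{i\in U\}}+3\mu(R_i)}{i\vee t}\le\sum_{a\le j}\Lambda(\Gamma_a).\tag{8}$$
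The second inequality is immediate. The first is trivial if $\mu(R_1)>1/2$, because $R_1=\dots=R_t$. So assume $\mu(R_i)\le\mu(R_1)\le1/2$ for all $i$, and work conditionally on $\mathcal H$.

Take independent points $X_i'\sim\mu$ and $X_i''\sim\mu(\,\cdot\mid S\setminus R_i)$. For $i\notin U$, set $X_i=X_i'$ if $X_i'\notin R_i$, and $X_i=X_i''$ otherwise. This realises the conditional law in Lemma 4. The configurations $X$ and $X'$ agree outside
$$D=U\cup\{i:X_i'\in R_i\}.$$
Let $\Gamma'$ be the $t$-line of $z_{j+1}$ in $X'$. Call $i\in D$ a *conflict* if $i\in\Gamma'$ or $X_i\in R_i(\Gamma')$. If there is no conflict, then $\Gamma_{j+1}=\Gamma'$, and this line avoids $U$.

An index $i\in U$ is a conflict with probability at most $2/(i\vee t)$, by the one-line estimates. For $i\notin U$, the density of $X_i''$ is at most $2$. So the probability of a conflict is at most
$$\mathbb E\Big[\mathbf 1_{\{X_i'\in R_i\}}\big(\mathbf 1_{\{i\in\Gamma'\}}+2\mu(R_i(\Gamma'))\big)\Big]\le\frac{3\mu(R_i)}{i\vee t},$$
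where the expectation factorises by (H). This proves (8).

**Moments.** The probability that $\Gamma_1,\dots,\Gamma_q$ all end at the same vertex is $t\,\mathbb EW_1(t)^q$. For $q=2$, (7) and (8) bound it by $10/t$. In general, separating the event that some $t\Lambda(\Gamma_a)$ exceeds $\lambda$ gives
$$t\,\mathbb EW_1(t)^q\le Cqe^{-c\lambda}+(q\lambda/t)^{q-1}.$$
Take $\lambda$ to be a sufficiently large constant multiple of $q\log(2t)$. ∎

## 4. Lower bounds on subtree sizes

**Proposition 7.** For all $t\le n$ and $a>0$, we have $\mathbb P(W_1(t)\le a/t)\le Ca^c$.

*Proof.* Put $Y(s)=sW_1(s)$. It has mean $1$ and second moment at most $10$. By the Paley–Zygmund inequality,
$$\mathbb P(Y(s)>1/2)\ge1/40.\tag{9}$$
We show that these events are nearly independent at well separated times $s$.

**Localisation in time.** For every integer $Q\ge2$,
$$\mathbb E\,\big|Y(s)-\mathbb E[Y(s)\mid X_1,\ (X_i)_{s/Q<i\le sQ}]\big|\le17\,Q^{-1/2}.\tag{10}$$
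To prove this, first let $r>sQ$. By (E), Lemma 5 and Proposition 6,
$$\mathbb E(Y(s)-Y^r(s))^2=s\,\mathbb E\sum_{i\le s}(W_i(s)-W_i^r(s))^2\le160\,s/r^2.$$
By (4), averaging over all points after time $sQ$ changes $Y(s)$ by at most $\sqrt{80/Q}$ in $L^1$.

Next let $A=\{i:2\le i\le s/Q\}$. The variables $|W_i(s)-W_i^A(s)|$, $i\in[s]\setminus A$, have the same law. By Lemma 5, their sum has mean at most $4|A|/s$. Hence $\mathbb E|Y(s)-Y^A(s)|\le8/Q$, and averaging over the points in $A$ changes $Y(s)$ by at most $8/Q$ in $L^1$. Both averaging operations are $L^1$ contractions, so (10) follows.

**Many scales.** Since $W_1(t)\ge1/n$, we may assume $t/a\le n$. We may also assume $a\le1/4$. Let $\kappa$ be a large absolute integer, and let $J\ge0$ be maximal with $a\kappa^{2J}\le1/4$. Put $s_j=t\kappa^{2j}$. If $W_1(t)\le a/t$, then $Y(s_j)\le1/4$ for all $j\in[J]$.

Condition on $X_1$; by (H), this changes none of the probabilities below. Divide the other points into independent blocks, where block $k\in\mathbb Z$ consists of the points with labels in $(t\kappa^{2k-1},t\kappa^{2k+1}]$. Let $Y_{j,b}$ be the conditional expectation of $Y(s_j)$ given blocks $j-b,\dots,j+b$. It equals $Y(s_j)$ for large $b$. Define
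$$A_j=\{Y_{j,0}\le3/8\},\qquad E_{j,b}=\{|Y_{j,b}-Y_{j,b-1}|>2^{-b}/8\}\quad(b\ge1).$$
If $Y(s_j)\le1/4$, then $A_j$ or some $E_{j,b}$ occurs. By (9), (10) and Markov's inequality, for large $\kappa$,
$$\mathbb P(A_j)\le\gamma:=79/80,\qquad\mathbb P(E_{j,b})\le272\,(2/\sqrt\kappa)^b.$$

Suppose $Y(s_j)\le1/4$ for all $j\in[J]$. For each $j$ at which $A_j$ fails, choose $b$ such that $E_{j,b}$ occurs. From the intervals $[j-b,j+b]$, select a disjoint family greedily, in order of decreasing length. Every $j$ at which $A_j$ fails then satisfies $|j-j'|\le2b'$ for some selected pair $(j',b')$. This accounts for at most $\sum5b'$ indices. At every other index $j$, the event $A_j$ occurs and block $j$ lies outside the selected intervals.

For a fixed selected family, all these events depend on disjoint blocks. Summing over families,
$$\mathbb P\big(Y(s_j)\le\tfrac14\text{ for all }j\in[J]\big)\le\gamma^J\prod_{j=1}^J\Big(1+\sum_{b\ge1}\gamma^{-5b}\,\mathbb P(E_{j,b})\Big)\le(1.01\gamma)^J$$
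for large $\kappa$. Since $1.01\gamma<1$, this is at most $Ca^c$. ∎

We need a joint version for many vertices. We obtain it by showing that the proportion of small subtrees is concentrated, and then using exchangeability.

**Lemma 8.** There are absolute constants $\alpha>0$ and $k_0$ such that the following holds for $k_0\le k\le\log_2n$. With $t_k=\lceil2^{3k/4}\rceil$, the event
$$\mathcal G_k=\big\{\#\{i\le t_k:W_i(t_k)\le2^{-k}\}\le2^{-\alpha k}t_k\big\}$$
has probability at least $1-\exp(-2^{\alpha k})$.

*Proof.* Write $\delta=2^{-k}$ and $t=t_k$. The proportion in question is at most
$$\Psi=\frac1t\sum_{i\le t}\min\{1,(2-W_i(t)/\delta)_+\}.$$
By Proposition 7, $\mathbb E\Psi\le\mathbb P(W_1(t)\le2\delta)\le C\delta^c$. By Lemma 5,
$$\|\Psi-\Psi^r\|_q\le\frac4{t\delta}\|W_r(r\vee t)\|_q.$$
Thus (5) and Proposition 6 give
$$\|\Psi-\mathbb E\Psi\|_q\le\frac{Cq^3\log(2t)}{\delta\,t^{3/2}}\le Cq^3\delta^{1/9}.$$
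Take $q=\lceil\delta^{-1/60}\rceil$. For small $\delta$, the right side is at most $\delta^{1/20}/e$. Hence $\mathbb P(\Psi>C\delta^c+\delta^{1/20})\le e^{-q}$, and any sufficiently small $\alpha$ works. ∎

**Proposition 9.** Let $L$ be a sufficiently large integer, $n_0=L^6\le n$ and $h=\lceil2L/\log L\rceil$. With probability at least $1-2e^{-L}$,
$$\prod_{i\in I}W_i(n_0)\ge e^{-CL}\quad\text{for every }I\subseteq[n_0]\text{ with }|I|\le h.$$

*Proof.* Choose an integer $k_*$, with $k_0\le k_*\le C\log L$, such that $t_{k_*}\ge2n_0$ and $2^{\alpha k_*}\ge L^2$. By Lemma 8, the intersection $\mathcal G$ of the events $\mathcal G_k$, $k_*\le k\le\log_2n$, has probability at least $1-e^{-L}$.

Fix distinct $i_1,\dots,i_m\le n_0$ and integers $\log_2n\ge k_1\ge\dots\ge k_m\ge k_*$. Put
$$E_a=\mathcal G_{k_a}\cap\{W_{i_a}(t_{k_a})\le2^{-k_a}\}.$$
The event $E_1\cap\dots\cap E_{m-1}\cap\mathcal G_{k_m}$ is invariant under permuting the points with labels in $[t_{k_m}]\setminus\{i_1,\dots,i_{m-1}\}$. This set contains $i_m$ and has at least $t_{k_m}/2$ elements. On that event, at most $2^{-\alpha k_m}t_{k_m}$ of its elements satisfy $W_i(t_{k_m})\le2^{-k_m}$. By (E) and induction,
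$$\mathbb P(E_1\cap\dots\cap E_m)\le\prod_{a\le m}2^{1-\alpha k_a}.\tag{11}$$

For $i\le n_0$, put $k(i)=\lfloor\log_2(1/W_i(n_0))\rfloor\le\log_2n$. If $k(i)\ge k_*$, monotonicity gives $W_i(t_{k(i)})\le2^{-k(i)}$. Consider the event that $\mathcal G$ holds and some set of at most $h$ such indices has $\sum k(i)>BL$. By (11), its probability is at most
$$2^{-\alpha BL/2}\sum_{m\le h}\Big(n_0\sum_{k\ge0}2^{1-\alpha k/2}\Big)^m\le2^{-\alpha BL/2}e^{CL}.$$
This is at most $e^{-L}$ for a large absolute constant $B$. Outside these exceptional events, every $I$ in the statement satisfies
$$\sum_{i\in I}\log_2(1/W_i(n_0))\le BL+h(k_*+1)\le CL.\qquad∎$$

## 5. Counting vertices with early ancestors

Let $\pi(v)$ be the product of the labels on the path from $v$ to $1$, including $v$.

**Proposition 10.** For every sufficiently large integer $L$,
$$\mathbb P\big(\#\{v:\pi(v)\le e^L\}>e^{18\sqrt L}\big)\le2e^{-L}.$$

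*Proof.* Only labels up to $e^L$ matter, so assume $n\le e^L$. Call $v$ *good* if $\pi(v)\le e^L$ and $\ell_u\le4L/u$ for every $u\neq1$ on its $1$-line. Let $Z$ be the number of good vertices. By (1), with probability at least $1-e^{-L}$, we have $\ell_u\le4L/u$ for all $u\ge2$. So it suffices to bound $Z$. Note that the line of a good vertex has at most $2L$ vertices.

Reveal the $1$-lines of fewer than $L$ specified vertices, as in Lemma 4. We will show that, whenever these vertices are all good,
$$\mathbb E[Z\mid\mathcal H]\le e^{17\sqrt L}.\tag{12}$$
Expanding $Z^L$ and conditioning successively then gives $\mathbb EZ^L\le e^{17L\sqrt L}$, and Markov's inequality finishes the proof.

**Vertices affected by the conditioning.** We have $|U|\le2L^2$ and $\mu(R_i)\le8L^3/i$. Put $R_i^*=R_i$ for $i\notin U$, and $R_i^*=S$ for $i\in U$. Then $\sum_i\mu(R_i^*)\le10L^4$. Define
$$O_u(x)=\sum_{i\le n}\mu\big(B(x,4L/u)\cap R_i^*\big).$$
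By the symmetry of $w$ and Fubini's theorem, $\int O_u\,d\mu\le40L^5/u$.

Call $u$ *marked* if $u\le16L^3$, or $u\in U$, or $O_u(X_u)>1$. If $u>16L^3$ and $u\notin U$, the conditional density of $X_u$ is at most $2$. Markov's inequality therefore gives
$$\mathbb E[\#\{\text{marked vertices}\}\mid\mathcal H]\le16L^3+2L^2+\sum_{u\le n}80L^5/u\le L^7.\tag{13}$$

**Paths of unmarked vertices.** Follow the line of a good vertex until its first marked vertex, obtaining $v_0>\dots>v_k$ with $0\le k\le2L$. Fix such a sequence of labels, with $v_j>16L^3$ and $v_j\notin U$ for $j<k$. Let $E$ be the event that, for all $j<k$,
$$p(v_j)=v_{j+1},\qquad\ell_{v_j}\le4L/v_j,\qquad O_{v_j}(X_{v_j})\le1.$$
We claim that
$$\mathbb P(E\mid\mathcal H,X_{v_k})\le\prod_{j<k}\frac{15}{v_j-1}.\tag{14}$$

Fix positions $x_0,\dots,x_k$ for these vertices, with $w(x_j,x_{j+1})\le4L/v_j$ and $O_{v_j}(x_j)\le1$ for $j<k$. The parent relations consist of a condition on these positions and the conditions $X_i\notin D_i$ for all other labels $i$, where
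$$D_i=\bigcup_{j<k,\ v_j>i}B\big(x_j,w(x_j,x_{j+1})\big).$$
Here $\mu(D_i)\le2L\cdot4L/(16L^3)\le1/2$. Whether or not $i\in U$,
$$\mathbb P(X_i\notin D_i\mid\mathcal H)\le1-\mu(D_i)+\mu(D_i\cap R_i^*)\le(1-\mu(D_i))\,e^{2\mu(D_i\cap R_i^*)}.$$
Moreover,
$$\sum_i\mu(D_i\cap R_i^*)\le\sum_{j<k}O_{v_j}(x_j)\le k.$$
Multiply over $i$, and integrate over $x_0,\dots,x_{k-1}$, whose joint conditional density is at most $2^k$. The result is at most $(2e^2)^k$ times the probability of the parent relations in the original model, given $X_{v_k}=x_k$. Since $2e^2<15$, (H) and (2) give (14).

**Summation.** Whether $v_k$ is marked is determined by $\mathcal H$ and $X_{v_k}$. Also $v_0\cdots v_{k-1}\le e^L$. Put $\theta=L^{-1/2}$, and bound the indicator of this last inequality by $e^{\theta L}(v_0\cdots v_{k-1})^{-\theta}$ (Rankin's trick). Then (13) and (14) give
$$\mathbb E[Z\mid\mathcal H]\le L^7e^{\theta L}\prod_{v\ge2}\Big(1+\frac{15}{(v-1)^{1+\theta}}\Big)\le L^7\exp\big(\theta L+15(1+1/\theta)\big).$$
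For large $L$, this is at most $e^{17\sqrt L}$, proving (12). ∎

## 6. Finding the root

*Proof of Theorem 1.* Let $L$ be a large integer, $n_0=L^6$ and $h=\lceil2L/\log L\rceil$. We show that
$$\mathbb P\big(\#\{v:\varphi(v)\le\varphi(1)\}>e^{C\sqrt L}\big)\le6e^{-L},\tag{15}$$
which implies the theorem. This is trivial if $n<n_0$. Otherwise, with probability at least $1-4e^{-L}$, the following three statements hold.

1. The tree $T_{n_0}$ has height less than $h$. This follows from (3).
2. The conclusion of Proposition 9 holds.
3. For all $u>n_0$, we have $M_u\le u^{-1/2}$. Indeed, Proposition 6 with $q=\lfloor u^{1/5}\rfloor$ bounds the failure probability at $u$ by $e^{-q}$. These bounds sum to at most $e^{-L}$.

Assume these statements, and let $\varphi(v)\le\varphi(1)$. Moving the root across one edge gives $\varphi(u)/\varphi(p(u))=(1-M_u)/M_u$. So, if $P$ is the path from $v$ to $1$ with $1$ removed,
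$$1\le\frac{\varphi(1)}{\varphi(v)}=\prod_{u\in P}\frac{M_u}{1-M_u}.$$

For $u\le n_0$, a vertex whose $n_0$-line ends at $p(u)$ is not a descendant of $u$. Hence $1-M_u\ge W_{p(u)}(n_0)$. There are fewer than $h$ such $u\in P$, and their parents are distinct. Their factors therefore have product at most $e^{CL}$. For $u>n_0$, the factor is at most $u^{-1/3}$. Consequently,
$$\pi(v)\le n_0^h\,e^{3CL}\le e^{C'L}$$
for an absolute integer $C'$. Proposition 10, applied with $C'L$, gives (15). ∎

*Proof of Theorem 2.* On $\mathbb T^d$, the vector $(\rho(X_i,X_j)^2)_{i<j\le n}$ is a sum of $d$ independent copies of the corresponding vector on the circle. The coordinates of that vector are identically distributed and, by translation invariance, pairwise independent. By the central limit theorem, the standardised squared distances converge jointly to independent Gaussians as $d\to\infty$. Thus, for fixed $n$, the tree converges in total variation to the uniform attachment tree.

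It remains to treat uniform attachment, where we follow the approach of [5]. Put $m=K+1$, and tell the observer all labels greater than $m$. The posterior probability that a vertex $v$ of $T_m$ is the root is proportional to the number of increasing labellings of $T_m$ starting at $v$. This number is $(m-1)!/\varphi(v)$, with $\varphi$ computed in $T_m$.

The values of $\varphi$ at adjacent vertices differ by a factor of at most $m$. So every vertex of $T_m$ has posterior probability at least $m^{-1-\operatorname{diam}T_m}$. Any rule omits one of these vertices. By (3), $\operatorname{diam}T_m\le C\log m$ with probability at least $1/2$, and the theorem follows. ∎

## 7. Finding the dimension

We now work on tori, and write $\mathbb E_d$ for expectation on $\mathbb T^d$. For a finite rooted tree $\tau$, let $F_\tau$ count the vertices of $T_n$ whose subtree is isomorphic to $\tau$. Call these subtrees *copies* of $\tau$. Distinct copies are disjoint, because they have the same size.

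**Proposition 11.** For all $1\le d<d'$, there is a finite rooted tree $\tau$ such that
$$\limsup_{n\to\infty}\frac{\mathbb E_dF_\tau}n<\liminf_{n\to\infty}\frac{\mathbb E_{d'}F_\tau}n.$$

In its proof, constants may depend on $d$ and $d'$. Let $m$ be large, and put
$$\beta=\frac{2d+1}{2d-1},\qquad k=\lceil m^\beta\rceil,\qquad N=mk.$$
The relevant properties of $\beta$ are
$$\beta(1-1/d)<1,\qquad\beta>1+1/d.\tag{16}$$
The tree $\tau$ starts at its root with a path of $N$ vertices, the *handle*. The last handle vertex has a single child, the *hub*. Below the hub hang $m$ paths of $k$ vertices each, the *legs*.

We show that the left side in Proposition 11 is at most $e^{-cmN}$, while the right side is at least $e^{-o(mN)}$ as $m\to\infty$. Throughout, $n\to\infty$ is taken first.

### 7.1. In dimension $d$, many legs stay close to the hub

The packing argument here is in the spirit of Steele's bound on total edge length [10].

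**Lemma 12.** There is $c_0>0$ such that the following holds for large $m$, with $J=\lfloor c_0m\rfloor$. If all leg vertices of a copy of $\tau$ in $\mathbb T^d$ lie within distance $r_0$ of the hub, then at least $N/4$ of them lie within distance $2^{-J}r_0$.

*Proof.* For a leg vertex $u$, let $a_u$ be its distance to the hub, and put $\sigma_u=\rho(X_u,X_{p(u)})/a_u$. Since the hub precedes $u$, we have $\sigma_u\le1$.

The leg vertices with $a_u\in(r,2r]$ and $\sigma_u\ge\eta$ are $\eta r$-separated, by the nearest neighbour rule applied to the later vertex of each pair. So there are at most $C\eta^{-d}$ of them, for $0<\eta\le1$.

Call $u$ *outer* if $a_u>4^{-J}r_0$. The outer vertices lie in $2J$ dyadic annuli. For small $c_0$, the number of them with $\sigma_u\ge\eta$ is therefore at most $\tfrac m2(2\eta)^{-d}$. By (16),
$$\sum_{u\text{ outer}}\sigma_u\le\int_0^1\min(mk,m\eta^{-d})\,d\eta\le mk^{1-1/d}(1+\log k)=o(m^2).\tag{17}$$

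At least $m/2$ legs have no outer vertex with $\sigma_u\ge1/2$. The first vertex of such a leg has $\sigma_u=1$, so it is not outer. Each outer vertex on the leg satisfies
$$a_{p(u)}\ge(1-\sigma_u)a_u\ge4^{-\sigma_u}a_u.$$
If the leg goes beyond distance $2^{-J}r_0$, it thus contributes at least $J/2$ to (17). Only $o(m)$ legs can do so. Hence at least $m/4$ legs stay within distance $2^{-J}r_0$. ∎

### 7.2. The upper bound in dimension $d$

Put $\Theta=2^{J/2}$, $t=\lfloor n/\Theta\rfloor$ and $\lambda=2mN$. Discard the copies that contain a vertex $u$ with $u\le ne^{-mN}$ or $\ell_u>\lambda/u$. By (1) and disjointness, their expected number is at most $2ne^{-mN}$. We split the remaining copies according to the label of the hub.

**Hub label greater than $t$.** Every leg vertex has $\ell_u\le\lambda/t$. Apply Lemma 12 with $r_0$ equal to $k$ times the radius of a ball of volume $\lambda/t$. At least $N/4$ other points lie in the ball about the hub of volume $a=k^d2^{-Jd}\lambda/t$. For large $n$,
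$$na\le2k^d\lambda/\Theta\le e^{-cm}.$$
The expected number of vertices with this property is at most $n(na)^{N/4}\le ne^{-cmN}$.

**Hub label at most $t$.** Let $u_1<\dots<u_N\le t$ be the handle labels. Put $w_i=w(X_{u_i},X_{u_{i-1}})$ for $2\le i\le N$. For fixed labels, these variables are independent and uniform. In the remaining copies, they satisfy $w_i\le\lambda/u_i$. Since
$$\sum_{ne^{-mN}<u\le n}\lambda/u\le\lambda^2,$$
the expected number of label sequences satisfying these inequalities is at most $n\lambda^{2N}$.

Call a handle edge *tiny* if $w_i\le\Theta^{1/2}/n$. Summing this probability over $u_i\le t$ gives at most $\Theta^{-1/2}$. So the expected number of sequences with at least $N/2$ tiny edges is at most
$$n\,2^N\lambda^{2N}\Theta^{-N/4}\le ne^{-cmN}.$$

In every other copy, at least $q=\lfloor N/3\rfloor$ handle edges are not tiny. By the nearest neighbour rule, any two of their later endpoints have $w>\Theta^{1/2}/n$. The balls of volume $2^{-d}\Theta^{1/2}/n$ about these endpoints are therefore disjoint.

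Fix handle labels and positions admitting $q$ such disjoint balls, and choose the balls using only these data. The other $n-N$ points are still independent and uniform. In each ball, list those other points in order of arrival. Let $y_1,y_2,\dots$ be their distances to the centre, divided by the radius, and put $y_0=1$. Call the ball *fertile* if none of these points has label at most $t$, and
$$y_j<\tfrac12\min_{i<j}y_i\quad\text{for some }j\ge1.$$
That $j$th point is closer to the centre than to every earlier point outside the handle. Its parent is then a handle vertex. This is impossible in a copy of $\tau$, since its label exceeds $t$. So none of the $q$ balls is fertile.

As $n\to\infty$, the numbers of points with labels at most $t$, and greater than $t$, in the $q$ balls converge jointly to independent Poisson variables. Their means are $2^{-d}\Theta^{-1/2}$ and $2^{-d}(\Theta^{1/2}-\Theta^{-1/2})$, respectively. Given these numbers, the positions are independent and uniform. The probability that no ball is fertile thus tends to $p_0^q$, uniformly in the handle, where $p_0$ is the limiting probability for one ball.

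In an infinite sequence of uniform points in a ball, each record minimum of $y_j$ is less than half the previous record with probability $2^{-d}$, independently. If this happens among the first $b$ records, its first occurrence is no later than the first point with $y_j<2^{-b}$. Taking $b=\lfloor J/(8d)\rfloor$, we obtain
$$p_0\le\Theta^{-1/2}+(1-2^{-d})^b+\exp\big(-2^{-d-bd}(\Theta^{1/2}-\Theta^{-1/2})\big)\le e^{-cm}.$$
The expected number of these last copies is at most $n\lambda^{2N}(p_0^q+o(1))$. Combining the cases,
$$\limsup_{n\to\infty}\mathbb E_dF_\tau/n\le e^{-cmN}.\tag{18}$$

### 7.3. The lower bound in dimension $d'$

Since $d'\ge2$, a packing of the sphere gives unit vectors $e_0,\dots,e_m\in\mathbb R^{d'}$ and $\delta=c\,m^{-1/(d'-1)}\le1/100$ such that
$$|ae_i-be_j|\ge10\delta\max(a,b)\qquad(i\ne j,\ a,b\ge0).$$
Define $2N+1$ *sites*, in the following order:

1. the handle $Ne_0,(N-1)e_0,\dots,e_0$, followed by the hub $0$;
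2. the first vertices of the legs, $4^{-1}e_1,\dots,4^{-m}e_m$;
3. the other vertices of each leg in turn, where $re_i$ is followed by $(r+\delta\min(r,1))e_i$.

Allow each site $y\neq0$ to move by at most $\delta\min(|y|,1)/100$, and the hub by at most $\delta4^{-m}/100$. The nearest neighbour tree of the moved sites is always $\tau$. This is clear for the handle and hub. The first site of a leg attaches to the hub, because every other earlier site has at least four times its norm. For a later leg site, let $\sigma=\delta\min(r,1)$ be the step from its predecessor. After the moves, that predecessor is within $1.03\sigma$. The other earlier sites on the same leg are at least $1.9\sigma$ away, and the hub and the sites on other rays are at least $9\sigma$ away.

Scale by $1/(2N)$, so that all the balls of allowed positions lie in the unit ball. Before scaling, only $O(m^2/\delta)$ sites have norm below $1$, and every nonzero site has norm at least $4^{-m}$. The product $V$ of the volumes of the scaled balls therefore satisfies
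$$V\ge\exp\big(-C(N\log N+m^3/\delta)\big)=e^{-o(mN)}.$$
The last step uses (16): we have $m^3/\delta\le Cm^{3+1/d}$, whereas $mN\ge m^{2+\beta}$.

We next prevent other points from attaching to this configuration. Fix finitely many disjoint small *guard balls* in $\{4<|y|<6\}$, independently of $m$. Choose them so that each point of the sphere $|y|=5$ is within distance $1$ of every point of some guard ball. Scale everything by $n^{-1/d'}$ and place it in the torus. Split $(n/2,n]$ into $2N+1$ equal consecutive intervals, and consider the event that:

- the ball of the $j$th site contains a point with label in the $j$th interval, for every $j$;
- each guard ball contains a point with label at most $n/2$;
- the scaled ball of radius $6$ contains no further points.

As $n\to\infty$, the probability of this event tends to $c(4N+2)^{-(2N+1)}V$.

On this event, the site points have the prescribed parents among themselves, because all other points are farther away. The guards precede them. Every outside point with label greater than $n/2$ is closer to some guard than to any site point. Hence the site points form a copy of $\tau$. The torus contains $cn$ disjoint translates of this construction, so
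$$\liminf_{n\to\infty}\mathbb E_{d'}F_\tau/n\ge e^{-o(mN)}.$$
Together with (18), this proves Proposition 11 for large $m$. ∎

### 7.4. Proof of Theorem 3

We first show that, uniformly in $\tau$ and $d$,
$$\mathbb E|F_\tau-\mathbb EF_\tau|\le Cn^{3/4}.\tag{19}$$
Changing one parent changes $F_\tau$ by at most $2$. Indeed, only the subtrees along two ancestral lines change, and each line carries at most one copy of $\tau$.

Let $s=\lceil\sqrt n\rceil$. Resampling the first $s$ points changes the parent of $u>s$ with probability at most $2s/(u-1)$. So
$$\mathbb E\big|\mathbb E[F_\tau\mid X_1,\dots,X_s]-\mathbb EF_\tau\big|\le\mathbb E|F_\tau-F_\tau^{[s]}|\le Cs\log n.$$
Resampling one point $r>s$ changes at most $n(M_r+M_r^r)$ parents. By (4) and Proposition 6,
$$\mathbb E\big(F_\tau-\mathbb E[F_\tau\mid X_1,\dots,X_s]\big)^2\le Cn^2/s.$$
These two bounds give (19).

The count $F_\tau$ is defined using the root. Instead, let $F_\tau^\circ$ count the ordered pairs $(u,v)$ of adjacent vertices such that, after deleting $uv$, the component of $v$ rooted at $v$ is isomorphic to $\tau$. This depends only on the shape. If $n>2|\tau|$, at most one such component contains vertex $1$, so $F_\tau\le F_\tau^\circ\le F_\tau+1$.

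List the finite rooted trees as $\tau_1,\tau_2,\dots$, in order of nondecreasing size. Let $\hat d$ be the least positive integer $D\le n$ such that
$$|F^\circ_{\tau_j}-\mathbb E_DF_{\tau_j}|\le n^{4/5}\quad\text{for all }j\le\log n,$$
and let $\hat d=1$ if there is none.

By (19), the true dimension passes this test with probability $1-O(n^{-1/20}\log n)$. By Proposition 11, each of the finitely many smaller dimensions has a fixed tree $\tau_j$ whose expected count differs from the true one by a positive multiple of $n$. For large $n$, every smaller dimension therefore fails whenever the true dimension passes. ∎
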